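# A short proof of the realization theorem for limit cycles with prescribed periods, multiplicities and stabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margalef-Bentabol and Peralta-Salas proved that every finite configuration of closed curves is, up to homeomorphism, the set of limit cycles of a Darboux integrable polynomial vector field, with prescribed periods, multiplicities and stabilities. We give a short direct proof. The field is a polynomial multiple of a sum of rotations, point sources and point sinks. The rotations fix the periods, their pole orders fix the multiplicities, and the net source inside each cycle fixes its stability. No auxiliary cycles are needed, and the degree bound improves.

## 1. The theorem and its history

A *configuration* is a finite family $\Gamma=\{C_1,\dots,C_n\}$ of pairwise disjoint Jordan curves in the plane. A curve is *primary* if it surrounds no other curve of $\Gamma$. A *limit cycle* is an isolated periodic orbit. A vector field *realizes* $\Gamma$ if some homeomorphism of the plane carries $\Gamma$ onto the set of all its limit cycles.

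Let $P(\xi)$ be the first-return map of a limit cycle on a transversal, with the cycle at $\xi=0$. The *multiplicity* of the cycle is the order of vanishing of $P(\xi)-\xi$ at $0$. Its *interior stability* is $-1$ if nearby orbits inside it approach it as $t\to+\infty$, and $+1$ if they do so as $t\to-\infty$.

A function $V\not\equiv0$ is an *inverse integrating factor* of $X$ if $X\cdot\nabla V=V\operatorname{div}X$. The field is *Darboux integrable* if it has a nonconstant, possibly multivalued, first integral $e^{u/v}\prod_l u_l^{\lambda_l}$, with $u,v,u_l\in\mathbb C[x,y]$ and $\lambda_l\in\mathbb C$.

**Theorem.** *Let $\Gamma=\{C_1,\dots,C_n\}$ be a configuration with $r$ primary curves. For each $k$, fix a real number $T_k>0$, an integer $m_k\ge1$ and a sign $\nu_k=\pm1$. Put*
$$n_1=\#\{k: m_k\text{ odd}\},\qquad n_2=\#\{k: m_k\text{ even},\ \nu_k=+1\}.$$
*Then $\Gamma$ is realized by an explicit polynomial vector field $X$ for which the cycle corresponding to $C_k$ has period $T_k$, multiplicity $m_k$ and interior stability $\nu_k$. All limit cycles of $X$ are circles. The field is Darboux integrable, has a polynomial inverse integrating factor, and satisfies*
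$$\deg X<2\Big(\sum_k m_k+\min\{n,\ r+2n_1+2n_2\}\Big).\tag{1}$$

### Previous results

Christopher [2] realized the ovals of any nonsingular real algebraic curve as the limit cycles of a polynomial field. Llibre and Rodríguez [6] realized every configuration by a Darboux integrable field of degree less than $2(n+r)$. In both constructions the cycles are hyperbolic, and periods and stabilities are not prescribed.

Margalef-Bentabol and Peralta-Salas [7, Theorems 1.2 and 5.2] proved the theorem above with the bound
$$\deg X<2\Big(\sum_k m_k+r+2(N-n)\Big),\qquad N=n+n_1+2n_2.\tag{2}$$
Here $N$ is the number of circles used in their construction; Remark 3 discusses their notation for $n_2$. I know of no other proof, and the recent paper [1] still refers to [7] for this result.

The proof in [7] modifies the field of [6] in stages to obtain the periods and multiplicities. It then computes the stabilities, which at that point are forced by the nesting and the multiplicities. To change them, it inserts $N-n$ auxiliary limit cycles. It then destroys these cycles by placing an equilibrium on each, and readjusts the periods. It also uses two outside theorems:

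- limit cycles lie in the zero set of an inverse integrating factor [5];
- the multiplicity of a limit cycle equals the vanishing order of that factor [3, 4].

### What is new

The new ingredient is to use **sources of both signs, placed between the cycles**. The net source inside each cycle then becomes a free parameter, and its sign controls the stability. This has three consequences.

1. There is a single vector field, formula (5) below. No cycle is created and later destroyed.
2. One computation in polar coordinates gives isolation, period, multiplicity and stability together. Nothing beyond elementary ODE theory is quoted about limit cycles.
3. The bound (1) is never larger than (2). When all the cycles are hyperbolic, it is $4n$ instead of $6n+2r$.

The idea of multiplying the skew gradient of a multivalued function by a polynomial is from [6]. Using poles of order $m_k$ for the multiplicities, and one constant per cycle for the periods, is from [7]. Steps 2 and 3 below include direct proofs of the special cases of [3, 4] and [5] that we need.

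As in [6, 7], we use a standard consequence of the Schoenflies theorem: every configuration is carried onto a family of disjoint round circles by a homeomorphism of the plane. It therefore suffices to realize any given family of disjoint circles exactly.

## 2. The vector field

Identify points and vectors of $\mathbb R^2$ with complex numbers $z=x+iy$, so that multiplication by $i$ is rotation by a right angle. Let $C_k$ have centre $a_k$ and radius $\rho_k$, and let $D_k$ be the open disc it bounds. Number the circles so that $\rho_1\le\dots\le\rho_n$. Put
$$f_k=\tfrac12\big(|z-a_k|^2-\rho_k^2\big),\qquad M_k=\sum_{j:\,C_k\subset D_j}m_j,\qquad \sigma_k=(-1)^{M_k+m_k-1}\nu_k .$$

**Sources.** Choose $p_k\in D_k$ so close to $C_k$ that it lies outside every circle contained in $D_k$. Then no $p_j$ lies on a circle, and $p_j\in D_k$ if and only if $D_j\subseteq D_k$. For $k=1,\dots,n$ in turn, define the strength $b_k$ of the source at $p_k$ by
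$$S_k=\sum_{j:\,D_j\subsetneq D_k}b_j,\qquad 
b_k=\begin{cases}0&\text{if }\sigma_kS_k>0,\\ \sigma_k-S_k&\text{otherwise.}\end{cases}$$
In both cases the net source inside $C_k$,
$$Q_k=\sum_{j:\,p_j\in D_k}b_j=S_k+b_k,\qquad\text{is nonzero and has sign }\sigma_k.\tag{3}$$

**Rotations.** Let $J=\{j:b_j\ne0\}$, and define the real polynomials
$$V=\prod_{k=1}^n f_k^{m_k}\prod_{j\in J}|z-p_j|^2,\qquad W_k=V/f_k^{m_k}.$$
For $j\neq k$, the function $f_j$ is negative on $C_k$ if $C_k\subset D_j$, and positive on $C_k$ otherwise. So $W_k$ has no zero on $C_k$, and its sign there is $(-1)^{M_k}$. Hence the constant
$$c_k=\frac1{T_k}\int_0^{2\pi}\frac{d\varphi}{W_k(a_k+\rho_ke^{i\varphi})}\qquad\text{is nonzero and has sign }(-1)^{M_k}.\tag{4}$$

**The field** is
$$\boxed{\;X=V\cdot\Bigg(\sum_{j\in J}b_j\,\frac{z-p_j}{|z-p_j|^2}+\sum_{k=1}^n c_k\,\frac{i\,(z-a_k)}{f_k^{m_k}}\Bigg).\;}\tag{5}$$
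Every denominator divides $V$, so $X$ is polynomial and
$$\deg X<\deg V=2\Big(\sum_k m_k+|J|\Big).\tag{6}$$
For $j\in J$, every term of $X$ has a factor $z-p_j$ or $|z-p_j|^2$. Hence $X(p_j)=0$.

## 3. Proof of the theorem

### Step 1. Integrability

Let $h_k(s)=\log|s|$ if $m_k=1$, and $h_k(s)=s^{1-m_k}/(1-m_k)$ otherwise, so that $h_k'(s)=s^{-m_k}$. On $\{V\neq0\}$ consider the multivalued function
$$H=\sum_k c_k\,h_k(f_k)-\sum_{j\in J}b_j\arg(z-p_j).$$
Since $\nabla f_k=z-a_k$ and $\nabla\arg(z-p)=i(z-p)/|z-p|^2$, formula (5) says that
$$X=V\,i\nabla H=V\,(-H_y,\,H_x).\tag{7}$$
Thus $X/V$ is divergence free. This gives $X\cdot\nabla V=V\operatorname{div}X$ where $V\ne0$, and hence everywhere by continuity. So $V$ is a polynomial inverse integrating factor.

By (7), $H$ is a first integral. Up to a locally constant factor, $e^H$ equals
$$\exp\Big(\sum_{k:\,m_k\ge2}c_kh_k(f_k)\Big)\prod_{k:\,m_k=1}f_k^{\,c_k}\ \prod_{j\in J}(z-p_j)^{ib_j/2}(\bar z-\bar p_j)^{-ib_j/2}.$$
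The argument of the exponential is rational, so $X$ is Darboux integrable.

### Step 2. Each circle is a limit cycle with the prescribed data

Fix $k$, and write $m,c,W$ for $m_k,c_k,W_k$. On a thin annulus around $C_k$, use the coordinates $s=f_k$ and $\varphi=\arg(z-a_k)$. The circle is $s=0$, and its inner side is $s<0$.

Write $H=c\,h_k(s)-R(s,\varphi)$. The function $R$ has an analytic branch on a strip $|s|<\varepsilon$, $\varphi\in\mathbb R$. In one counterclockwise turn along $C_k$, the angle $\arg(z-p_j)$ gains $2\pi$ if $p_j\in D_k$ and gains $0$ otherwise. The other terms of $R$ are single-valued. Therefore
$$\int_0^{2\pi}R_\varphi(0,\varphi)\,d\varphi=2\pi Q_k.\tag{8}$$

Since $dx\wedge dy=ds\wedge d\varphi$, equation (7) becomes $\dot s=-VH_\varphi$, $\dot\varphi=VH_s$. With $V=s^mW$, this reads
$$\dot s=s^m\,W R_\varphi,\qquad \dot\varphi=W\,(c-s^mR_s).\tag{9}$$
By continuity, (9) also holds at $s=0$.

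*Period.* On $C_k$ we have $\dot s=0$ and $\dot\varphi=cW>0$. So $C_k$ is a periodic orbit. By (4), its period is $\int_0^{2\pi}d\varphi/(cW)=T_k$.

*Return map.* Near $C_k$ we still have $\dot\varphi>0$, and the orbits satisfy
$$\frac{ds}{d\varphi}=s^m g(s,\varphi),\qquad g=\frac{R_\varphi}{c-s^mR_s}.$$
By (8), (3) and (4), the number
$$\kappa=\int_0^{2\pi}g(0,\varphi)\,d\varphi=\frac{2\pi Q_k}{c}\tag{10}$$
is nonzero and has sign $\sigma_k(-1)^{M_k}=(-1)^{m-1}\nu_k$.

Let $s(\varphi,\xi)$ be the solution with $s(0,\xi)=\xi$. The forward return map is $P(\xi)=s(2\pi,\xi)$. If $m=1$, linearizing at $s=0$ gives $P'(0)=e^\kappa$. If $m\ge2$, linearizing gives $s(\varphi,\xi)=\xi+O(\xi^2)$ uniformly on $[0,2\pi]$, so
$$P(\xi)-\xi=\int_0^{2\pi}s^m g(s,\varphi)\,d\varphi=\kappa\,\xi^m+O(\xi^{m+1}).$$
Since $e^\kappa-1$ has the sign of $\kappa$, in both cases
$$P(\xi)-\xi=\alpha\,\xi^m+O(\xi^{m+1}),\qquad \alpha\neq0,\quad \operatorname{sign}\alpha=(-1)^{m-1}\nu_k.$$

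*Multiplicity and stability.* This expansion shows that $C_k$ is a limit cycle of multiplicity $m_k$. It also shows that $P(\xi)-\xi$ has sign $-\nu_k$ for small $\xi<0$. So nearby inner orbits approach $C_k$ in forward time if $\nu_k=-1$, and in backward time if $\nu_k=+1$.

### Step 3. There are no other limit cycles

Let $\gamma$ be a periodic orbit other than the $C_k$. It misses the circles, which are orbits, and the points $p_j$ with $j\in J$, which are equilibria. So $V\ne0$ on a thin annulus around $\gamma$.

The closed form $dH$ vanishes on $X$, so $\int_\gamma dH=0$. Hence $H$ has a single-valued branch on that annulus. By (7), $\nabla H$ is nonzero and normal to $\gamma$, so $H$ is injective on a short segment normal to $\gamma$. The return map on this segment preserves $H$ and is therefore the identity. Thus $\gamma$ is not isolated.

### Step 4. The degree

Clearly $|J|\le n$. By (6), it remains to show that $|J|\le r+2n_1+2n_2$.

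Call $j$ a *child* of $k$, and $k$ the *parent* of $j$, if $C_k$ is the smallest circle surrounding $C_j$. Then $S_k$ is the sum of the $Q_j$ over the children $j$ of $k$, and each child has $M_j=M_k+m_k$. Let
$$E=\{l: m_l\text{ is odd or }\nu_l=+1\}.$$
Then $|E|=n_1+n_2$, and $\sigma_l=(-1)^{M_l}$ for $l\notin E$.

Suppose that $C_k$ is not primary, and that neither $k$ nor any of its children lies in $E$. Since $m_k$ is even, every child $j$ has $\sigma_j=\sigma_k$. By (3) we get $\sigma_kS_k>0$, so $b_k=0$.

Hence every $k\in J$ is primary, or lies in $E$, or is the parent of an element of $E$. This gives $|J|\le r+2|E|$ and completes the proof. $\qquad\blacksquare$

## 4. Remarks

**1. An example.** Suppose $|z|=1$ and $|z|=3$ are both to be attracting hyperbolic cycles. Then $\sigma_1=1$ and $\sigma_2=-1$. Taking $p_1=0$ and $p_2=2$ gives $b_1=1$, $b_2=-2$ and
$$X=f_1f_2\,|z|^2|z-2|^2\left(\frac{z}{|z|^2}-2\,\frac{z-2}{|z-2|^2}-\frac{\pi}{6T_1}\frac{iz}{f_1}+\frac{\pi}{90T_2}\frac{iz}{f_2}\right),$$
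where $f_1=\frac12(|z|^2-1)$ and $f_2=\frac12(|z|^2-9)$. This field has degree $7$. The construction in [7] uses four circles and gives the bound $\deg X\le13$.

**2. Multipliers and orientations can also be prescribed.** Take $J=\{1,\dots,n\}$, so that $\deg X<2(n+\sum_k m_k)$. Then $V$ and the $c_k$ do not depend on the $b_j$, and the recursion $b_k=Q_k-S_k$ produces any nonzero real values $Q_k$ we wish. By (10), the multiplier $P'(0)=e^\kappa$ of each hyperbolic cycle can be any positive number other than $1$.

Replacing $c_k$ by $-c_k$ reverses the direction of $C_k$ and keeps its period. The forward return map then runs from $\varphi=0$ to $\varphi=-2\pi$, so the two sign changes in (10) cancel. The multiplicity, stability and multiplier are unchanged.

**3. The number $n_2$ in [7].** The proof of [7, Theorem 5.2] adds one circle when $m_k$ is odd, and two when $m_k$ is even and $\nu_k=+1$. This is the count used in (2).

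The statement of that theorem writes the second condition as "$m_k$ is even and $M_k$ is odd". The two conditions agree when $M_k$ is computed in the enlarged configuration of $N$ circles, because there $\nu_k=(-1)^{m_k+M_k+1}$. If $M_k$ were computed in $\Gamma$ instead, the formula would not count the circles added: a single double cycle with $\nu_1=+1$ has $M_1=0$ in $\Gamma$ but receives two. So (2) is the bound proved in [7], and it is the one that (1) improves.
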